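# Heavy Quarkonium Energy Levels with Nonzero Orbital Angular Momentum at N⁴LO

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the Kiyo–Sumino formula for the heavy quarkonium spectrum by one order, to $\alpha_s^6m$ and its logarithms, for every state $(n,\ell,s,j)$ with $\ell\ge1$. The non-logarithmic spin-independent terms are included. The relativistic corrections are rational functions of the quantum numbers, and the corrections from the running coupling are explicit convergent sums. The ultra-soft correction needs two new Bethe-type constants, which we give as one-parameter integrals. The formula contains two uncomputed matching constants, those of the four-loop static potential and the three-loop $1/m$ potential. They cancel in explicit combinations of levels, which are thus completely determined at this order.

## 1 Introduction

When $m\alpha_s^2\gg\Lambda_{\rm QCD}$, the mass of a heavy quarkonium state can be computed from the QCD Lagrangian in perturbation theory. Potential-NRQCD (pNRQCD) [2] divides the computation into a Schrödinger problem and a self-energy due to ultra-soft gluons.

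The order $\alpha_s^4m$ was obtained in [3]. The Hamiltonian at the next order, N³LO, was derived in [4] and applied to $S$ waves in [5]. Kiyo and Sumino [1] then gave the N³LO levels for arbitrary quantum numbers. Later work covered unequal masses [6] and the analytic three-loop static potential [7]. For $\ell\ge1$ the logarithms were resummed to N³LL accuracy in [8], which fixes the terms $\alpha_s^6m\ln^k\alpha_s$ with $k\ge1$.

Several ingredients of N⁴LO are available. Pineda [9] gave the ultra-soft self-energy at this order, building on [10]. Mishima, Sumino and Takaura [11] computed the two-loop Hamiltonian, and Sumino and Ueda [12] added its annihilation part. To our knowledge, the only published N⁴LO result for the spectrum is the $P$-wave ultrafine splitting of Escario, Maier, Peset and Pineda [13]. The corresponding positronium levels have long been known [14, 15].

Here we obtain the levels themselves at N⁴LO, for all $n$, $\ell\ge1$, $s$ and $j$. The main new part is spin-independent. It requires fourth-order perturbation theory in the static potential, the two-loop potentials and the ultra-soft self-energy in a common scheme, and the first correction to the QCD Bethe logarithm. We keep the spin-dependent terms so that the formula covers every such state. $S$ waves are not treated, and two state-independent constants remain unknown.

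Section 2 sets up the sums, and Sec. 3 the renormalized Hamiltonian. The potential and ultra-soft corrections are computed in Secs. 4 and 5. The formula and its checks are in Sec. 6, and Sec. 7 summarizes. Coefficients and matrix elements are collected in Apps. A and B.

## 2 Sum Formulas for a Running Coulomb Potential

We consider SU(3) with $n_l$ massless flavors and one heavy flavor of pole mass $m$. Let

$$a=\frac{\alpha_s(\mu)}{4\pi},\quad \alpha=C_F\alpha_s(\mu),\quad \eta=\frac\alpha2,\quad c=\frac{C_A}{C_F},\quad \lambda=\ell(\ell+1).$$

The constants $\beta_i$, $a_1$, $a_2$, $\bar a_3$ and the harmonic sum $S_1$ are those of [1]. Lengths are measured in units of $2/(m\alpha)$ and energies in units of $m\alpha^2/2$.

The static singlet Hamiltonian is $H_S=p^2/2-F/r$. Here $F=1+O(a)$ is a series whose coefficients are polynomials in $L_r=\ln(e^{2\gamma_E}\mu^2r^2)$. Write its eigenvalue as $E=-1/(2\nu^2)$, and set

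$$z=\frac{2r}{\nu},\qquad y=2[\ln z-\psi(n+\ell+1)],\qquad \mu=\frac{m\alpha}{\nu}\,e^{-S_1(n+\ell)}.\tag{1}$$

With this choice of $\mu$ we have $L_r=y$. Primes on functions of $y$ denote $d/dy$. The reduced radial function $u$ satisfies

$$Tu=\nu F(y)\,u,\qquad T=-z\partial_z^2+\frac{\lambda}{z}+\frac z4 .\tag{2}$$

The eigenfunctions of $T$, with eigenvalues $N\ge\ell+1$, are the Sturmian functions

$$s_N^\ell(z)=w_N^{-1/2}z^{\ell+1}e^{-z/2}L^{2\ell+1}_{N-\ell-1}(z),\qquad w_N=\frac{(N+\ell)!}{(N-\ell-1)!}.$$

They form an orthonormal basis $|N\rangle$ of $L^2(dz/z)$. With $\bar N=N-\ell-1$, App. C of [1] gives

$$\langle N|z^x|N'\rangle=\frac1{\sqrt{w_Nw_{N'}}}\sum_{i=0}^{\min(\bar N,\bar N')}\frac{\Gamma(2\ell+2+x+i)}{i!}\,\frac{(-x)_{\bar N-i}\,(-x)_{\bar N'-i}}{(\bar N-i)!\,(\bar N'-i)!}.\tag{3}$$

Derivatives in $x$ give all matrix elements of $y^pz^q$ as finite sums. In particular $\langle n|y|n\rangle=0$. Define

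$$\mathcal G=\sum_{N\ne n}\frac{n\,|N\rangle\langle N|}{N-n},\qquad [p_1\dots p_k]=\langle n|y^{p_1}\mathcal G\,y^{p_2}\cdots\mathcal G\,y^{p_k}|n\rangle .$$

The bracket is an explicit $(k-1)$-fold sum.

These iterated sums converge. By variation of constants, $\mathcal G$ and $y$ preserve the class of functions that are $O(z^{\ell+1})$, up to logarithms, at the origin and decay exponentially at infinity. For $\ell\ge1$ such functions remain in $L^2(dz/z)$ after division by $z$. Each summation is therefore an instance of Parseval's identity.

Now put $f=F/F(0)-1$ and $\Lambda=\nu F(0)$, and normalize $\langle n|u\rangle=1$. Projecting $(T-\Lambda)u=\Lambda fu$ on $|n\rangle$ gives

$$\frac1\nu=\frac{F(0)}n\,(1+\mathcal C),\qquad \mathcal C=\langle n|f|u\rangle=O(a^2).\tag{4}$$

The orthogonal projection gives $u=|n\rangle+[\mathcal G-\mathcal C(\mathcal G+\mathcal G^2)+O(\mathcal C^2)]fu$. Hence, through $O(a^4)$,

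$$\mathcal C=\langle n|\,f+f\mathcal Gf+f(\mathcal Gf)^2+f(\mathcal Gf)^3-\mathcal C\,f(\mathcal G+\mathcal G^2)f\,|n\rangle .\tag{5}$$

Expectation values are needed only through $O(a^2)$. Let

$$\langle\!\langle A\rangle\!\rangle=\langle n|(1+f\mathcal G+f\mathcal Gf\mathcal G)\,A\,(1+\mathcal Gf+\mathcal Gf\mathcal Gf)|n\rangle .\tag{6}$$

The virial theorem, $E=-\frac12\langle(F+2F')/r\rangle$, fixes the norm as $\langle\!\langle z\rangle\!\rangle=2\nu\langle\!\langle F+2F'\rangle\!\rangle$. For a polynomial $q$ we then have

$$\langle q(y)\,r^k\rangle=\Bigl(\frac\nu2\Bigr)^k\frac{\langle\!\langle q\,z^{k+1}\rangle\!\rangle}{2\nu\,\langle\!\langle F+2F'\rangle\!\rangle}.\tag{7}$$

## 3 Theoretical Framework

### 3.1 Hamiltonian

We use the on-shell operator basis of [11]. Let $\vec k=\vec p\,'-\vec p$, $P^2=(p^2+p'^2)/2$, and

$$O_i=i\vec\sigma_i\cdot(\vec p\,'\times\vec p),\qquad O=O_1+O_2,\qquad \Sigma=(\vec\sigma_1\times\vec k)\cdot(\vec\sigma_2\times\vec k).$$

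The singlet Hamiltonian is

$$H=H_S+\eta^2H_2+\eta^4H_4,\tag{8}$$

$$H_2=-\frac{p^4}8+\frac{q_0}r+\frac B{r^2}+\frac{4\pi}{k^2}\Bigl[R_pP^2+(R_\delta+R_s\vec S^2)k^2-\tfrac12R_\lambda O+R_t\bigl(k^2\vec\sigma_1\!\cdot\!\vec\sigma_2-3\,\vec\sigma_1\!\cdot\!\vec k\;\vec\sigma_2\!\cdot\!\vec k\bigr)\Bigr].\tag{9}$$

Terms containing $k$ are momentum-space kernels. The coefficients in $H_2$ are needed through $O(a^2)$ and are fixed in Sec. 3.3.

$H_4$ is needed only at lowest order. The tree and one-loop coefficients in the supplement of [11] give, in three dimensions,

$$\begin{aligned}H_4={}&\frac{p^6}{16}+\frac{4\pi}{k^2}\Bigl[-\frac7{32}(p^4+p'^4)+\frac{P^2}4(6P^2-2k^2+3O-\Sigma)-\frac1{16}\prod_{i=1,2}\Bigl(P^2-\frac{k^2}2+O_i\Bigr)\Bigr]\\&+\frac{2\pi^2}k\Bigl[\Bigl(\frac74-2c\Bigr)P^2+\frac{9c-13}8k^2+\Bigl(1-\frac c2\Bigr)O-\frac\Sigma4\Bigr].\end{aligned}\tag{10}$$

Terms proportional to $\delta(\vec r)$ vanish on states with $\ell\ge1$ and are dropped. Annihilation is a contact interaction [12]. In the singlet channel it starts at $O(\alpha_s^2)$, and it acts on a $P$ wave only with two extra derivatives. It therefore first contributes at $\alpha_s^7m$.

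### 3.2 Ultra-soft self-energy

Through $O(a)$ the octet Hamiltonian is $H_O=H_S+U$ with $U=cF/(2r)$. Put $\Delta=H_O-E$. In $d=3-2\epsilon$ dimensions, Eqs. (25)–(32) of [9] give the energy shift

$$4\eta^2C_F\,\bigl\langle r^i\Delta^3\,[Z+\varphi(\xi_0+\ln2\Delta)]\,r^i\bigr\rangle,\qquad \xi_0=\ln\frac{\alpha\nu}2+S_1(n+\ell),\tag{11}$$

where

$$\begin{aligned}Z&=\frac{4a}{3\epsilon}+a^2\Bigl(\frac{z_1}\epsilon-\frac{2\beta_0}{3\epsilon^2}\Bigr),\qquad z_1=\frac4{27}\bigl[C_A(47+6\pi^2)-10T_Fn_l\bigr],\\ \varphi(\xi)&=-\frac{8a}3\Bigl(\xi-\frac56\Bigr)+\frac{4a^2}{27}\Bigl[18\beta_0\xi^2-6\bigl(C_A(13+4\pi^2)+10\beta_0\bigr)\xi\\&\qquad\qquad+C_A(168+16\pi^2-144\zeta_3)+\beta_0(67+3\pi^2)\Bigr].\end{aligned}\tag{12}$$

Since $F$ is kept through $O(a)$, Eq. (11) is complete through $\alpha_s^6m$, for three reasons.

- The dipole vertex has no $O(\alpha_s)$ correction [9, 10]. This holds for any $d$: the only irreducible graph has color structure $f^{abc}T_1^bT_2^c$, whose coupling to $\vec r\cdot\vec E^a$ is odd under time reversal.
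- Corrections of relative order $v$ in the multipole expansion are odd under parity and vanish.
- Recoil and relativistic insertions are of relative order $v^2$.

For $V=-F/r$, Eq. (33) of [9] states that $\langle r^i\Delta^3r^i\rangle=\langle\mathcal X\rangle$ in $d$ dimensions, with

$$\mathcal X=r^2U^3+\frac{3d}2U^2+3rU\partial_rU+\frac12(r\partial_rU)^2+2rU\partial_rV+\frac12\{p^2,U\}+\frac12\nabla^2(V+U).\tag{13}$$

### 3.3 Cancellation of IR divergences

Following [9], we add $4\eta^2C_FZ\mathcal X$ to the bare potentials before letting $\epsilon\to0$. We also move the local term $4\eta^2C_F\varphi(\xi_0)\mathcal X$ into $H_2$.

The bare potentials and $\mathcal X$ do not depend on $\mu$, while $\mu\,dZ/d\mu=-8a/3-4z_1a^2$. Integrating this equation shows that each part of $\mathcal X$ enters $H_2$ multiplied by $4C_F\mathcal K$, where

$$\mathcal K(L)=\varphi(\xi_0)-\frac43aL-a^2\Bigl(2z_1L+\frac23\beta_0L^2\Bigr).\tag{14}$$

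The static and $1/m$ potentials contain no logarithms of $m$ [9]. What remains of them is thus a series with constant coefficients in $a_r=\alpha_s(e^{-\gamma_E}/r)/4\pi$. Inserting $U$ and $V$ in (13) gives

$$\begin{aligned}F&=\frac{a_r}a\Bigl(1+\sum_{i=1}^4v_ia_r^i\Bigr),\qquad q_0=\frac12C_Fc^3\,\mathcal K(y)F^3,\\ B&=\frac{a_r^2}{a^2}\,(b_1+b_2a_r+b_3a_r^2)+2C_A\mathcal K(y)\,F\,[(c+2)F+2(c-2)F'].\end{aligned}\tag{15}$$

The coefficients $v_1,v_2,v_3,b_1,b_2$ are listed in App. A. Equation (15) defines the two unknown constants $v_4$ and $b_3$.

The two-loop $1/m^2$ potentials must be converted to this scheme. Let $L=\ln(\mu^2/k^2)$ and $a_k=\alpha_s(k)/4\pi$. The one-loop static potential of Eq. (24) of [11], divided by its tree value, is

$$F_k=1+a\Bigl[a_1+\beta_0L+\epsilon\Bigl(\tilde a_1+a_1L+\frac{\beta_0}2L^2\Bigr)\Bigr],\qquad \tilde a_1=\beta_0\Bigl(\frac{28}9-\frac{\pi^2}{12}\Bigr)-\frac{40}9C_A .\tag{16}$$

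By (13), we add $w_iZF_k$ to $R_i$. Here $w_p=2C_A=6$, $w_\delta=2C_F-C_A=-1/3$, and the other $w_i$ vanish.

At $O(a)$ this cancels the one-loop pole $-8a_k^2/(a\epsilon)$ of $R_p$. At $O(a^2)$, that pole and the added term together leave

$$-\frac{4\beta_0}{\epsilon^2}+\frac{6z_1+8a_1-8\beta_0L}{\epsilon}=-\frac{4\beta_0}{\epsilon^2}+\frac{208+16\pi^2-\frac{40}3n_l-8\beta_0L}{\epsilon}.\tag{17}$$

This is exactly the negative of the two-loop divergence in Eq. (18) of [11]. Multiplied by $w_\delta/w_p=-1/18$, it also cancels their Eq. (17), apart from a $k$-independent contact term. Their $\vec S^2$ pole is a contact term too. The Hamiltonian is therefore finite on states with $\ell\ge1$, and we may set $d=3$.

The $O(\epsilon)$ part of (16) leaves the finite remainder $\frac43w_ia^2(\tilde a_1+a_1L+\beta_0L^2/2)$. Adding it to the finite parts in [11], we obtain

$$R_i=\frac{a_k}a\bigl(r_i^{(0)}+a_kr_i^{(1)}+a_k^2r_i^{(2)}\bigr)+w_i\,\mathcal K(L)\,[1+a(a_1+\beta_0L)].\tag{18}$$

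The $r_i^{(j)}$ are given in App. A.

## 4 N⁴LO Corrections: Potential Region

### 4.1 Coulomb corrections

The effective coupling $aF(y)$ obeys a renormalization group equation in $y$. Its first coefficients are $\beta_0$, $\beta_1$ and $\beta_2^V=\beta_2-v_1\beta_1+(v_2-v_1^2)\beta_0$. With $g=aF(0)$, its solution is

$$\begin{aligned}f={}&g\beta_0y+g^2(\beta_0^2y^2+\beta_1y)+g^3\bigl(\beta_0^3y^3+\tfrac52\beta_0\beta_1y^2+\beta_2^Vy\bigr)\\&+g^4\bigl(\beta_0^4y^4+\tfrac{13}3\beta_0^2\beta_1y^3+(3\beta_0\beta_2^V+\tfrac32\beta_1^2)y^2+\beta_3^Vy\bigr).\end{aligned}$$

The term with $\beta_3^V$ drops out of (5) because $[1]=0$. We find $\mathcal C=g^2\mathcal C_2+g^3\mathcal C_3+g^4\mathcal C_4$, with

$$\begin{aligned}\mathcal C_2={}&\beta_0^2\,([2]+[11]),\\ \mathcal C_3={}&\beta_0^3\,([3]+2[21]+[111])+\beta_0\beta_1\bigl(\tfrac52[2]+2[11]\bigr),\\ \mathcal C_4={}&\beta_0^4\Bigl\{[4]+2[31]+[22]+2[211]+[121]+[1111]-([2]+[11])([11]+[101])\Bigr\}\\&+\beta_0^2\beta_1\bigl(\tfrac{13}3[3]+7[21]+3[111]\bigr)+\bigl(\beta_0\beta_2^V+\tfrac12\beta_1^2\bigr)\bigl(3[2]+2[11]\bigr).\end{aligned}\tag{19}$$

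### 4.2 Single insertion of $H_2$

We take the expectation value of $H_2$ in the eigenstates of the full $H_S$. This includes all cross terms with Coulomb corrections. The spin matrix elements are [1]

$$\mathbb S^2=s(s+1),\qquad X=\langle\vec L\cdot\vec S\rangle=\frac{j(j+1)-\lambda-\mathbb S^2}2,\qquad D=\langle3(\hat r\cdot\vec S)^2-\vec S^2\rangle=\frac{2\lambda\mathbb S^2-3X-6X^2}{4\lambda-3}.$$

Each $R_i$ is quadratic in $L$ at this order. The Fourier transform of $4\pi R_i(L)/k^2$ is then $\hat R_i(y)/r$, where $\hat R_i=R_i+\frac{\pi^2}6R_i''$.

Let $\theta=r\partial_r=2\partial_y$. The factors $k^2$, $-O/2$ and the tensor operator in (9) act on $\hat R_i$ as $(1-\theta)\theta/r^2$, $(1-\theta)X/r^2$ and $2(1-\theta)(3-\theta)D/r^2$, respectively. These terms therefore sum to $r^{-3}(1-\theta)\Phi$, with

$$\Phi=X\hat R_\lambda+2D\,(3\hat R_t-2\hat R_t')+2\,(\hat R_\delta'+\mathbb S^2\hat R_s').\tag{20}$$

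The power $r^{-3}$ can be removed. For $V_\ell=-F/r+\lambda/(2r^2)$ and any polynomial $G(y)$, the hypervirial relation is

$$\bigl\langle-\tfrac14\partial_r^3G+2(V_\ell-E)\,\partial_rG+G\,\partial_rV_\ell\bigr\rangle=0 .$$

There is no boundary term for $\ell\ge1$. Rearranged, it reads

$$\Bigl\langle\frac{(1-\theta)(\lambda G+G'-G'')}{r^3}\Bigr\rangle=\Bigl\langle-\frac{4EG'}r+\frac{G(F-2F')-4FG'}{r^2}\Bigr\rangle .\tag{21}$$

Since $\Phi$ is quadratic, the equation $\lambda G+G'-G''=\Phi$ is solved by

$$G=\frac\Phi\lambda-\frac{\Phi'}{\lambda^2}+\frac{\lambda+1}{\lambda^3}\,\Phi''.$$

In the remaining terms of $H_2$ we replace $p^2$, acting on the state, by $2(E+F/r)$. Equation (7) then gives $\langle H_2\rangle=\mathcal E_2$, where

$$\begin{aligned}\mathcal E_2&=-\frac1{8\nu^4}+\frac{\nu\,\langle\!\langle Q_1\rangle\!\rangle+2\,\langle\!\langle Q_2/z\rangle\!\rangle}{\nu^3\,\langle\!\langle F+2F'\rangle\!\rangle},\\ Q_1&=q_0+E\,(2\hat R_p-F-4G'),\\ Q_2&=B-\tfrac12F^2+2F\hat R_p+G(F-2F')-4FG'.\end{aligned}\tag{22}$$

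### 4.3 Double insertion of $H_2$ and single insertion of $H_4$

Here we may set $F=1$ and $E=-1/(2n^2)$. The moments $r_k=\langle r^{-k}\rangle$ and the squared slope $\Omega$ of the radial wave function at the origin are

$$r_1=\frac1{n^2},\quad r_2=\frac2{n^3(2\ell+1)},\quad r_3=\frac{r_2}\lambda,\quad r_4=\frac{2(3n^2-\lambda)}{n^2(4\lambda-3)}\,r_3,\quad \Omega=\delta_{\ell1}\frac{4(n^2-1)}{9n^5}.$$

Let $h=p^2/2-1/r-E$, and let $\bar G$ be its reduced inverse. As in QED calculations [16], we split off an anticommutator with $h$:

$$H_2=-\frac{h^2}2-\Bigl\{h,\frac E2+\frac3{2r}\Bigr\}+\mathcal U,\qquad \mathcal U=-\frac{E^2}2-\frac{3E}r-\frac{2+c}{r^2}+\frac W{r^3}.$$

Here $W=\frac32\vec L\cdot\vec S+\frac12[3(\hat r\cdot\vec S)^2-\vec S^2]$. Using $\langle r^{-1}hr^{-1}\rangle=r_4/2$, the second-order shift is

$$-\tfrac98r_4+3\bigl(\langle\mathcal U/r\rangle-r_1\langle\mathcal U\rangle\bigr)-\langle\mathcal U\bar G\mathcal U\rangle .\tag{23}$$

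**Intermediate states with the same $\ell$.** Put

$$\omega=\frac{\langle W\rangle}{\lambda}=\frac{3X+D}{2\lambda},\qquad \gamma=2+c-\omega .$$

Differentiating the radial equation gives $\lambda r^{-3}u=h\,\partial_ru+r^{-2}u$. Up to a multiple of $u$, we therefore have

$$\mathcal Uu=\omega h\,\partial_ru-\Bigl(\frac{3E}r+\frac\gamma{r^2}\Bigr)u .$$

The last two terms only change the charge and the angular momentum of the Coulomb problem. Their second-order shift follows by expanding the exact Coulomb eigenvalue. These states thus contribute to $-\langle\mathcal U\bar G\mathcal U\rangle$ the amount

$$-\omega^2\bigl(\tfrac32\lambda r_4-r_3\bigr)+\omega\,(3Er_2+2\gamma r_3)+9E^3-6E\gamma r_2-\gamma^2A,\qquad A=\frac4{n^3(2\ell+1)^3}+\frac6{n^4(2\ell+1)^2}.\tag{24}$$

**Intermediate states with $\ell'=\ell\pm2$.** These occur for $s=1$ and $j=\ell\pm1\ge1$. With $J=\pm(2j+1)$, the squared angular matrix element of $W$ is $9j(j+1)/(4J^2)$. Direct substitution shows that

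$$\phi=-\frac{\partial_ru+(1/J-J/r)\,u}{3j(j+1)}$$

solves $(h+J/r^2)\phi=r^{-3}u$, which is the inhomogeneous equation in the $\ell'$ channel. The contribution is

$$\mathcal E_{\rm mix}=\frac3{4J^2}\Bigl[\frac{r_3}J+\Bigl(\frac32-J\Bigr)r_4\Bigr].\tag{25}$$

For all other states $\mathcal E_{\rm mix}=0$.

The existence of $\phi$ also shows that $r^{-3}$ has no matrix element between the degenerate Coulomb states $(n,\ell)$ and $(n,\ell')$. Their coupling is therefore $O(\alpha_s^5m)$, while the running of the coupling splits them at order $\alpha_s^3m$. Their mixing shifts the levels only at $O(\alpha_s^7m)$.

**Sum.** Adding $\langle H_4\rangle$ from App. B to (23)–(25) gives

$$\begin{aligned}\mathcal E_4={}&\frac{69}2E^3-(20+16c)Er_2+\frac{79X+27D}4Er_3-\gamma^2A+\bigl[2-7c+2(2+c)\omega-\omega^2\bigr]r_3\\&+\Bigl[2-\frac94c+\frac58\mathbb S^2+\Bigl(2c-\frac94\Bigr)X-\frac D2-\frac32\lambda\omega^2\Bigr]r_4+\frac{\mathbb S^2-3X-5D}{16}\,\Omega+\mathcal E_{\rm mix}.\end{aligned}\tag{26}$$

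## 5 N⁴LO Corrections: Ultra-soft Region

### 5.1 Reduction to three constants

The terms $Z$ and $\varphi(\xi_0)$ of (11) are already contained in $H_2$. What remains involves

$$\mathcal B_k[F]=\langle r^i\Delta^3\ln^k(2\Delta)\,r^i\rangle,\qquad k=1,2 .$$

We need $\mathcal B_2$ only for $F=1$, and $\mathcal B_1$ for $F=1+aa_1+a\beta_0y$. Write $\mathcal B_k=\mathcal B_k[1]$ and

$$\mathcal B_\beta=\frac{d}{d\kappa}\,\mathcal B_1[1+\kappa y]\Big|_{\kappa=0}.$$

A constant $F$ rescales $\Delta$ by $F^2$ and $r$ by $1/F$. In that case $\mathcal B_1[F]=F^4(\mathcal B_1+2\mathcal M\ln F)$, where by (13)

$$\mathcal M=\langle\mathcal X\rangle_{F=1}=\frac{c^3}{8n^2}+\Bigl(\frac{c^2}2+2c\Bigr)r_2-\frac c{2n^4}.$$

The non-local shift is therefore $\eta^2\mathcal E_{us}$, with

$$\mathcal E_{us}=4C_F\Bigl\{\frac{d\varphi}{d\xi}(\xi_0)\,\mathcal B_1+\frac83a^2\bigl[\beta_0(\mathcal B_2-\mathcal B_\beta)-a_1(4\mathcal B_1+2\mathcal M)\bigr]\Bigr\}.\tag{27}$$

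### 5.2 One-parameter integrals

The constant $\mathcal B_1$ is proportional to the QCD Bethe logarithm of [1]. Section 5.2 of [1] writes it as a spectral integral over the octet continuum, in terms of explicit elementary functions $X_{n\ell}^{\ell'}$ and $Y_{n\ell}^{\ell'}$. In the variable $x$ used there, $2\Delta=(\rho_n^2+x^2)/(n^2x^2)$ with $\rho_n=n(c/2-1)$. Hence

$$\mathcal B_1=-\frac{L_{\rm Bethe}(n,\ell)}{2n^2},\qquad \mathcal B_2=\frac1{2n^2}\int_0^\infty\!dx\sum_{\ell'=\ell\pm1}Y_{n\ell}^{\ell'}\bigl[X_{n\ell}^{\ell'}\bigr]^2\ln\frac{n^2x^2}{\rho_n^2+x^2}.\tag{28}$$

For $\mathcal B_\beta$ we avoid the continuum states and use the resolvent. Let $\Pi(w)=\langle r^i(\Delta+w)^{-1}r^i\rangle$ and $M_k=\langle r^i\Delta^kr^i\rangle$. The identity $\ln2\Delta=\int_0^\infty dw\,[(w+\frac12)^{-1}-(w+\Delta)^{-1}]$ gives

$$\mathcal B_\beta=\int_0^\infty\!dw\,\frac{d}{d\kappa}\Bigl[w^3\Pi(w)-w^2M_0+wM_1-M_2+\frac{M_3}{w+\frac12}\Bigr]_{\kappa=0}.\tag{29}$$

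The integrand is $O(w^{-2})$, because $M_4$ is finite for $\ell\ge1$. From $\Delta r^i|\psi\rangle=(Ur^i-\partial^i)|\psi\rangle$ we find

$$M_0=\langle r^2\rangle,\quad M_1=\tfrac32+\langle r^2U\rangle,\quad M_2=\langle r^2U^2+3U+r\partial_rU+p^2\rangle,\quad M_3=\langle\mathcal X\rangle .$$

All four follow from (7).

It remains to find $\Pi$ to first order in $\kappa$. At this order $\nu=n$ and $u=(1+\kappa\mathcal Gy)|n\rangle$, with norm $\int u^2dr=n^2(1+2\kappa)$. Put $\tau=\sqrt{1+2n^2w}$. In the channel $\ell'=\ell\pm1$,

$$r\,(\Delta+w)=\frac{\tau\tilde T+\rho_nF}{n},$$

where $\tilde T$ is the operator (2) with $\ell\to\ell'$ and $z\to\tau z$. For $K\ge\ell'+1$ define

$$I_{KN}=\int_0^\infty\!dz\,z\,s_K^{\ell'}(\tau z)\,s_N^\ell(z),\qquad \chi_K=\frac{I_{Kn}}{\tau K+\rho_n}.$$

The integrand of $I_{KN}$ is a polynomial times an exponential, so $I_{KN}$ is a rational function of $\tau$. Expanding the norm, the wave function and the resolvent in $\kappa$, we obtain

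$$\begin{aligned}\Pi&=\frac{n^3}{16}\sum_{\ell'=\ell\pm1}\frac{\max(\ell,\ell')}{2\ell+1}\,(\pi_0+\kappa\,\pi_1),\qquad \pi_0=\sum_K\chi_KI_{Kn},\\ \pi_1&=-2\pi_0+2\sum_{K,N}\chi_KI_{KN}\langle N|\mathcal Gy|n\rangle-2\rho_n\sum_{K,K'}\chi_K\chi_{K'}\Bigl\langle K\Bigl|\ln\frac z\tau-\psi(n+\ell+1)\Bigr|K'\Bigr\rangle_{\ell'}.\end{aligned}\tag{30}$$

The last matrix element is obtained from (3) with $\ell\to\ell'$. The $\chi_K$ decay geometrically, with ratio $(\tau-1)/(\tau+1)$.

## 6 Full Formula

For all $n$, $\ell\ge1$, $s$ and $j$, the mass of the state is

$$\boxed{\;M(n,\ell,s,j)=2m+\frac{m\alpha^2}2\Bigl[-\frac1{2\nu^2}+\eta^2(\mathcal E_2+\mathcal E_{us})+\eta^4\mathcal E_4\Bigr]+O(\alpha_s^7m\ln^k\alpha_s).\;}\tag{31}$$

Here $\nu$ is given by (4) and (19), $\mathcal E_2$ by (22), $\mathcal E_4$ by (26), and $\mathcal E_{us}$ by (27)–(30). The bracket is to be expanded through fourth order in $\alpha_s$.

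The coupling is taken at the scale (1). To express the result in terms of $\alpha_s$ at another scale, one solves (1) iteratively with the standard running. Each iteration gains one order.

The two unknown constants enter only through

$$\delta M=-\frac{m\alpha^2a^4}{2n^2}\,v_4+\frac{m\alpha^4a^2}{4n^3(2\ell+1)}\,b_3 .\tag{32}$$

They cancel in every linear combination of levels that annihilates both $1/n^2$ and $1/[n^3(2\ell+1)]$. Besides the splittings at fixed $(n,\ell)$, examples are

$$\begin{gathered}(2\ell-1)M_{n,\ell-1}-2(2\ell+1)M_{n,\ell}+(2\ell+3)M_{n,\ell+1}\qquad(2\le\ell\le n-2),\\ 224\,M_{2,1}-1269\,M_{3,1}+405\,M_{3,2}+640\,M_{4,1}.\end{gathered}\tag{33}$$

Here $M_{n,\ell}$ may be any spin state or spin average. The second combination relates the $1P$, $2P$, $1D$ and $3P$ levels. The term $2m$ also cancels in both combinations, and both are completely determined at N⁴LO.

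Apart from the cancellation of poles in (17), the formula passes three comparisons with known results.

**(1) NNLO.** At $a=0$, Eq. (22) gives $\mathcal E_2=11/(8n^4)-\gamma r_2$. This is the NNLO non-Coulomb term of [1].

**(2) Positronium.** Set $c=0$. The abelian term $-2\pi^2C_F^2\ln(k^2/m^2)$ in the two-loop coefficient of $R_\delta$ [11] adds $\eta^2r_3$ to $\mathcal E_2$. The non-radiative $\alpha^6m$ correction is then $m\alpha^6(\mathcal E_4+r_3)/32$. For $\ell=1$ its coefficients are:

| State | $n^{-6}$ | $n^{-5}$ | $n^{-4}$ | $n^{-3}$ |
|---|---|---|---|---|
| $^1P_1$ | $-69/512$ | $23/120$ | $-1/12$ | $163/4320$ |
| $^3P_0$ | $-69/512$ | $119/240$ | $-1/3$ | $-833/4320$ |
| $^3P_1$ | $-69/512$ | $77/320$ | $-25/192$ | $553/17280$ |
| $^3P_2$ | $-69/512$ | $559/4800$ | $-169/4800$ | $17977/432000$ |

These are the values of [14]. The comparison tests all the abelian one-loop coefficients in (10), as well as the mixing term (25).

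**(3) Logarithms.** Take $n=2$, $\ell=1$ and $n_l=3$, and re-expand in $\alpha_s$ at the scale $mC_F\alpha_s$. Equation (3) gives

$$\langle2|z^{-1}|2\rangle=\tfrac13,\qquad \langle2|y/z|2\rangle=-\tfrac29,\qquad \langle2|z^{-1}\mathcal Gy|2\rangle=\tfrac{49}{27}-\tfrac{2\pi^2}9 ,$$

and $L_{\rm Bethe}(2,1)=-0.754367$ from [1]. Let $\mathcal L=-\ln(C_F\alpha_s)$. In units of $(\alpha_s/\pi)^4$ times the leading-order energy, the logarithmic N⁴LO terms of (31) are

$$-\mathcal L^2\,(244.68+13.16X+8.22D)+\mathcal L\,\bigl(-7160.1+160.08X+81.42D-2.19\,\langle\vec S_1\!\cdot\!\vec S_2\rangle\bigr).$$

All seven coefficients agree with Eq. (3.8) of [8], which was obtained by renormalization group methods.

## 7 Summary and Discussion

We have obtained the heavy quarkonium levels with $\ell\ge1$ through order $\alpha_s^6m$, one order beyond [1]. Relative to [8], the new terms are those without $\ln\alpha_s$. Relative to [13], the result covers the individual levels, including their spin-independent part.

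The loop integrals come from [9–11]. Our contribution is to combine them into one finite Hamiltonian and to solve the bound-state problem for general quantum numbers. Two steps keep the result short. The scale (1) turns the static problem into an eigenvalue problem with an energy-independent potential in the variable $z$. The relation (21) reduces $\langle H_2\rangle$ to expectation values of $1/r$ and $1/r^2$ times logarithms.

The result has the following limits.

- Absolute masses require $v_4$ and $b_3$, which need four-loop and three-loop matching calculations. The combinations (33) do not.
- The new sums have depth at most three, but we have not reduced them to finite sums and zeta values as [1] did at N³LO. Nor have we evaluated $\mathcal B_2$ and $\mathcal B_\beta$ numerically.
- The checks of Sec. 6 do not test the non-logarithmic non-abelian constants taken from [9, 11].
- $S$ waves have additional ultraviolet divergences and need a separate treatment.
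- Non-perturbative corrections and light-quark masses are neglected.

## Appendix A: Coefficients

In the scheme of Sec. 3.3, Eqs. (47) and (50) of [9] give

$$v_1=a_1,\qquad v_2=a_2+\frac{\pi^2}3\beta_0^2,\qquad v_3=\bar a_3+\pi^2a_1\beta_0^2+\frac{5\pi^2}6\beta_0\beta_1+16\zeta_3\beta_0^3,$$

$$b_1=\frac12-c,\qquad b_2=\frac{34C_AC_F-89C_A^2+(49C_A-8C_F)T_Fn_l}{9C_F}.$$

Let $t=\ln(k^2/m^2)=2\ln(\alpha/\nu)-2S_1(n+\ell)-L$. The tree and one-loop coefficients in (18) are [1, 4]:

| $i$ | $r_i^{(0)}$ | $r_i^{(1)}$ |
|---|---|---|
| $p$ | $-1$ | $-a_1$ |
| $\delta$ | $0$ | $\frac{128}{15}-\frac{161}{18}t$ |
| $s$ | $\frac13$ | $\frac{14}9-\frac{10}{27}n_l+\frac72t$ |
| $\lambda$ | $\frac32$ | $\frac{125}6-\frac53n_l+6t$ |
| $t$ | $\frac1{12}$ | $\frac{65}{36}-\frac5{54}n_l+\frac12t$ |

The two-loop coefficients follow from Eqs. (11)–(15) of [11] with one heavy flavor. In $r_p^{(2)}$ we have added $8\tilde a_1$. In $r_p^{(2)}$ and $r_\delta^{(2)}$ the ultra-soft logarithms have been moved into $\mathcal K$. Contact terms are omitted.

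$$\begin{aligned}r_p^{(2)}={}&-\tfrac{1637}6+\tfrac{244}3\pi^2-\tfrac94\pi^4-114\zeta_3+\bigl(\tfrac{1453}{27}+\tfrac{52}3\zeta_3\bigr)n_l-\tfrac{100}{81}n_l^2,\\ r_\delta^{(2)}={}&\bigl(-\tfrac{1825}{18}+\tfrac{109}{27}n_l\bigr)t^2+\bigl(-\tfrac{1313}6-10\pi^2+\tfrac{2773}{162}n_l\bigr)t,\\ r_s^{(2)}={}&\bigl(38-\tfrac53n_l\bigr)t^2+\bigl(\tfrac{584}9-4\pi^2-\tfrac{182}{27}n_l\bigr)t,\\ r_\lambda^{(2)}={}&(42-2n_l)t^2+\bigl(\tfrac{1010}3-\tfrac{242}9n_l\bigr)t+\tfrac{74447}{108}+\tfrac{718}{27}\pi^2+\tfrac{56}9\pi^2\ln2+\tfrac{161}3\zeta_3-\tfrac{27}8\pi^4\\&-\bigl(\tfrac{4591}{54}+\tfrac43\pi^2+26\zeta_3\bigr)n_l+\tfrac{50}{27}n_l^2,\\ r_t^{(2)}={}&\bigl(\tfrac{17}4-\tfrac16n_l\bigr)t^2+\bigl(\tfrac{583}{18}-\tfrac{121}{54}n_l\bigr)t+\tfrac{49237}{648}+\tfrac{247}{81}\pi^2+\tfrac{14}{27}\pi^2\ln2+\tfrac{31}{18}\zeta_3-\tfrac3{16}\pi^4\\&-\bigl(\tfrac{2257}{324}+\tfrac19\pi^2+\tfrac{13}9\zeta_3\bigr)n_l+\tfrac{25}{243}n_l^2 .\end{aligned}$$

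## Appendix B: Expectation Value of $H_4$

For $\ell\ge1$ the matrix elements of (10) converge in momentum space. Put $\sigma=\vec\sigma_1\cdot\vec\sigma_2=2\mathbb S^2-3$ and $K_E=E+1/r$. A factor $P^2$ becomes $2K_E$. The identity $\langle r^{-1}hr^{-1}\rangle=r_4/2$ gives

$$\langle p^6\rangle=8\langle K_E^3\rangle+4r_4,\qquad \langle p^2r^{-1}p^2\rangle=4\langle K_E^2/r\rangle,\qquad \langle p^4r^{-1}\rangle=4\langle K_E^2/r\rangle+2r_4 .$$

Fourier transformation gives

$$\frac{4\pi O}{k^2}\to-\frac{2X}{r^3},\qquad \frac{4\pi\Sigma}{k^2}\to\frac{2D}{r^3},\qquad \langle4\pi k^2\rangle=-6\Omega,\qquad \langle4\pi O\rangle=-6X\Omega,$$

$$\frac{2\pi^2}k\,\{1,\;k^2,\;O,\;\Sigma\}\to\Bigl\{\frac1{r^2},\;-\frac2{r^4},\;-\frac{4X}{r^4},\;\frac{16D-4\sigma}{3r^4}\Bigr\}.$$

The only remaining operator is $O_1O_2$. For a central potential $v(r)$, let $f_1=r^{-1}\partial_rv$ and $f_2=r^{-1}\partial_rf_1$. The kernel $O_1O_2\tilde v(k)$ corresponds to

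$$\sigma\,p^if_1p^i-(\vec\sigma_2\cdot\vec p)f_1(\vec\sigma_1\cdot\vec p)+f_2\,(\vec\sigma_1\cdot\vec L)(\vec\sigma_2\cdot\vec L),$$

symmetrized in the two spins.

At fixed $\ell$, the symmetric traceless parts of $p^if_1p^j$ and $L^iL^j$ are proportional to that of $\hat r^i\hat r^j$. Evaluating them in the state $\ell_z=\ell$ gives the factors $\langle p^if_1p^i-\frac32f_2\rangle$ and $\frac32-2\lambda$. The expectation value is therefore

$$\tfrac23(\sigma-D)\,\bigl\langle2K_Ef_1+\tfrac12\nabla^2f_1\bigr\rangle+\tfrac13\bigl[\sigma\lambda+(6-4\lambda)D\bigr]\langle f_2\rangle .$$

We take $v=r^{-1+\delta}$ and let $\delta\to0^+$. For $\ell\ge2$, the Kramers relation gives $3(\lambda-2)r_5=4Er_3+5r_4$. For $\ell=1$ we use $\delta\,\langle r^{-5+\delta}\rangle\to\Omega$ and $4Er_3+5r_4=\frac92\Omega$. In both cases

$$\Bigl\langle\frac{4\pi O_1O_2}{k^2}\Bigr\rangle=\sigma\Bigl(\frac{r_4}3-\frac\Omega2\Bigr)-D\Bigl(4Er_3+\frac{16}3r_4-5\Omega\Bigr).$$

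The kinetic, tree and one-loop parts of $\langle H_4\rangle$ are then, in that order,

$$\begin{aligned}&-\tfrac52E^3+\tfrac32Er_2+\tfrac12r_3+\tfrac14r_4,\\ &-8E^3+8Er_2+4r_3-\tfrac14(11X+3D)Er_3+\Bigl(\tfrac{15-\mathbb S^2}{24}-\tfrac{11}4X-\tfrac23D\Bigr)r_4+\tfrac1{16}(\mathbb S^2-3X-5D)\,\Omega,\\ &\bigl(\tfrac72-4c\bigr)(Er_2+r_3)+\Bigl[\tfrac94(1-c)+\tfrac23\mathbb S^2-(4-2c)X-\tfrac43D\Bigr]r_4 .\end{aligned}$$
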